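\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}

\begin{document}

\title{\bf A short proof of the Riemann hypothesis for Weng's zeta function
of ${\rm Sp}(4)$ over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Weng attached a zeta function to a reductive group with a chosen maximal parabolic subgroup.
For ${\rm Sp}(4)$ and its Siegel parabolic subgroup,
Suzuki showed that every zero of this function is on the critical line.
The known proofs treat the zeros of small height by computer.
We give a short proof which can be checked by hand.
It consists of one inequality on the critical line and two applications of Rouch\'e's theorem,
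and it uses only classical facts about the Riemann zeta function.
It also shows that the zeros are simple.
\end{abstract}

\section{Introduction}

The zeta function of a curve over a finite field is a sum over line bundles,
and the Dedekind zeta function is an integral over their Arakelov analogues.
Passing from line bundles to semi-stable bundles of higher rank,
Weng obtained zeta functions which are periods of Eisenstein series.
This led him to a zeta function for each pair $(G,P)$,
where $G$ is a reductive group and $P$ is a maximal parabolic subgroup (\cite{We}).
For $G={\rm Sp}(4)$ over $\Q$ and the Siegel parabolic subgroup,
his appendix to \cite{Su} gives
\begin{equation} \label{101}
\begin{aligned}
\xi_{{\rm Sp}(4),{\Q}}(s)
={}& \frac{\xi(2)\xi(s+1)\xi(2s)}{s-2}-\frac{\xi(2)\xi(s-1)\xi(2s-1)}{s+1}\\
&-\frac{\xi(s+1)\xi(2s)}{2s-2}+\frac{\xi(s-1)\xi(2s-1)}{2s}\\
&-\frac{\xi(s)\xi(2s)}{(2s-2)(s+1)}-\frac{\xi(s)\xi(2s-1)}{2s(s-2)},
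\end{aligned}
\end{equation}
where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.
We take \eqref{101} as the definition.
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Suzuki \cite{Su}] \label{thm_01}
Every zero of $\xi_{{\rm Sp}(4),{\Q}}(s)$ has real part $1/2$.
\end{thm}

As in \cite{Su}, put $\chi(s)=s(s-1)\xi(s)$, $A=2\xi(2)-1=\pi/3-1$ and
\begin{equation} \label{102}
Z(s)=4s^2(s-1)^2(s+1)(2s-1)(s-2)\,\xi_{{\rm Sp}(4),{\Q}}(s).
\end{equation}
We work with the entire functions
\begin{equation} \label{103}
\begin{aligned}
G(s)&=p(s)\,\chi(s+1)\chi(2s), \qquad p(s)=(s-1)\bigl(1+A(s-1)\bigr),\\
N(s)&=\tfrac12\,\chi(s)\bigl[(s-2)\chi(2s)+(s+1)\chi(2s-1)\bigr],\\
E(s)&=G(s)-N(s).
\end{aligned}
\end{equation}
Recall that $\chi(1-s)=\chi(s)$.
The first and third terms of \eqref{101} contribute $G(s)$ to $Z(s)$,
the second and fourth contribute $-G(1-s)$, and the last two contribute $-2N(s)$.
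Since $N(1-s)=-N(s)$, we get
\begin{equation} \label{104}
Z(s)=G(s)-G(1-s)-2N(s)=E(s)-E(1-s).
\end{equation}
By \eqref{102}, each zero of $\xi_{{\rm Sp}(4),{\Q}}(s)$ is a zero of $Z(s)$,
while a simple zero of $Z(s)$ at $0$ or $1$ is a pole of $\xi_{{\rm Sp}(4),{\Q}}(s)$.
So Theorem \ref{thm_01} follows from the next statement, which is Theorem 2 of \cite{Su}.

\begin{thm} \label{thm_02}
The only zeros of $Z(s)$ off the line $\Re(s)=1/2$ are $s=0$ and $s=1$, and both are simple.
\end{thm}

The proof also gives the following known supplement (see \cite{Ki} and \cite[\S1]{KKS}).

\begin{cor} \label{cor_01}
All zeros of $Z(s)$, and hence all zeros of $\xi_{{\rm Sp}(4),{\Q}}(s)$, are simple.
\end{cor}

The proof of Theorem \ref{thm_02} has two steps.
In section 2 we show that $|N(s)|<|G(s)|$ on the whole critical line.
In section 3 we deduce from Rouch\'e's theorem that
$Z(s)$ has no more zeros in $\Re(s)>1/2$ than $G(s)$ has.
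But $G(s)$ has just one zero there, and $Z(1)=0$, so no other zero is possible.
Corollary \ref{cor_01} is proved in section 4.

We quote only the following classical facts.
Here $\rho=\beta+i\gamma$ runs over the zeros of $\chi(s)$ with multiplicity,
and $C_0$ is Euler's constant.
\begin{enumerate}
\item[(a)] The function $\chi(s)=\chi(1-s)$ is entire, $\chi(0)=1$, $0<\beta<1$, and
\begin{equation} \label{105}
\chi(s)=\prod_{\gamma>0}
\Bigl[\Bigl(1-\frac{s}{\rho}\Bigr)\Bigl(1-\frac{s}{\overline{\rho}}\Bigr)\Bigr]
\end{equation}
(\cite[Chapters 8, 12, 13]{Da}).
\item[(b)] $\sum_{\gamma>0}2\beta/|\rho|^2=1+\frac12C_0-\frac12\log4\pi=0.023\ldots<1/40$
(\cite[Chapter 12]{Da}).
\item[(c)] $|\gamma|>14$ for every $\rho$ (Gram, Backlund; see \cite[Chapter 6]{Ed}).
\end{enumerate}
In particular, the Riemann hypothesis for $\zeta(s)$ is not used.
\smallskip

We close the introduction with a comparison to earlier work.
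Suzuki \cite{Su} writes $Z(s)=g(s)-g(1-s)$ with $g(s)=G(s)-(s-2)\chi(s)\chi(2s)$.
This $g(s)$ has two non-real zeros in $\Re(s)>1/2$, which he counts and locates by computer.
He establishes a product formula for $g(s)/\chi(2s)$,
compensates for the two zeros by Lagarias's bound on gaps between zeros of $\zeta(s)$,
treats $\Re(s)\geq20$ by an effective Stirling formula,
and checks the region $1/2<\Re(s)<20$, $|\Im(s)|\leq22$ by computer again.
Ki \cite{Ki} unified the treatment of the high zeros for ten of Weng's zeta functions,
including this one, and Ki, Komori and Suzuki \cite{KKS} extended his method
to Chevalley groups under a volume hypothesis.
As explained in \cite[\S1]{KKS}, the low zeros still required numerical computation.
The proof below needs no zero-free region or product formula for an auxiliary function,
no gap bound, no Stirling formula and no computer.

Several of its ingredients are borrowed.
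Lemma \ref{lem_01} is the factor-by-factor comparison used by Lagarias and Suzuki \cite{LaSu}.
The separation of $G(s)-G(1-s)$ from the terms divisible by $\chi(s)$
appears in Corollary 1 of \cite{Su}, although not in the proof of the theorem there.
Sharing a middle term equally between the two halves of a functional equation
is done in \cite[\S4]{KKS} for ${\rm SL}(n)$ with $n$ odd;
for polynomials, compare the criterion of Lakatos and Losonczi \cite{LL} and also \cite{LSm}.
The principle that the zeros of $E(s)$ in $\Re(s)>1/2$
limit the number of zeros of $E(s)-E(1-s)$ there
extends the Hermite--Biehler theorem.
Versions of it are due to Vel\'asquez Casta\~n\'on \cite{VC} and Suzuki \cite{Su2},
and we prove directly the case we need.
What appears to be new is that $|N(s)|<|G(s)|$ holds at every height, however small.
This is what removes the problem of the low zeros.
%
%
\section{First step: an inequality on the critical line}

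Write $s=\sigma+it$.
By (a), $\chi(s+1)\chi(2s)$ does not vanish for $\sigma\geq1/2$,
and the zeros of $p(s)$ are $1$ and $1-1/A<0$.
Hence \emph{the only zero of $G(s)$ in $\sigma\geq1/2$ is the simple zero $s=1$}.
In this section we prove the following.

\begin{prop} \label{prop_01}
We have $|N(s)|<|G(s)|$ at every point of the line $\sigma=1/2$.
\end{prop}

We use two consequences of the product \eqref{105}.

\begin{lem} \label{lem_01}
For $\sigma\geq1/2$ we have
\[
|\chi(s)|\leq|\chi(s+1)|,\qquad
|\chi(s-1)|\leq|\chi(s+1)|,\qquad
|\chi(2s-1)|\leq|\chi(2s)|.
\]
\end{lem}

\noindent
{\bf Proof.}
Suppose that $\Im(a)=\Im(b)$, $\Re(b-a)\geq0$ and $\Re(a+b)\geq2$. Then
\[
|b-\rho|^2-|a-\rho|^2=\Re(b-a)\,\bigl(\Re(a+b)-2\beta\bigr)\geq0
\]
for every $\rho$, so \eqref{105} gives $|\chi(1-\overline{a})|=|\chi(a)|\leq|\chi(b)|$.
Now take $(a,b)=(1-\overline{s},\,s+1)$, $(2-\overline{s},\,s+1)$ and $(2-2\overline{s},\,2s)$.
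\hfill $\Box$

\begin{lem} \label{lem_02}
For $0<t\leq13/2$, the number $\chi(1+2it)$ has an argument $\psi$ with
\[
0<\psi<2\arctan(2t/3).
\]
\end{lem}

\noindent
{\bf Proof.}
By (a),
\[
\chi(1+2it)=\chi(-2it)=\prod_{\gamma>0}\frac{|\rho|^2-4t^2+4i\beta t}{|\rho|^2}.
\]
By (c), $4t^2\leq13^2<\frac78\cdot14^2<\frac78|\rho|^2$.
So each factor has real part greater than $1/8$,
and has an argument strictly between $0$ and $32\beta t/|\rho|^2$.
By (b), the sum $\psi$ of these arguments satisfies $0<\psi<16t/40=2t/5$.
Finally $t/5\leq\arctan(2t/3)$ on $[0,13/2]$ by concavity,
since $\arctan(13/3)>\pi/2-3/13>13/10$.
\hfill $\Box$
\bigskip

\noindent
{\bf Proof of Proposition \ref{prop_01}.}
Let $s=1/2+it$.
Since $G$ and $N$ are real on the real axis and $N(1/2)=0$, we may assume $t>0$.
Let $\alpha=\arg(s+1)=\arctan(2t/3)$, and let $\psi$ be an argument of $\chi(2s)$.
On the critical line $\chi(2s-1)=\overline{\chi(2s)}$ and $s-2=-\overline{(s+1)}$, so
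\[
N(s)=i\,\chi(s)\,\Im\Bigl((s+1)\overline{\chi(2s)}\Bigr)
=i\,\chi(s)\,|\chi(2s)|\,|s+1|\sin(\alpha-\psi).
\]
As $|\chi(s)|\leq|\chi(s+1)|$ by Lemma \ref{lem_01}, it is enough to prove
\begin{equation} \label{201}
|s+1|\,|\sin(\alpha-\psi)|<|p(s)|.
\end{equation}
Put $x=|s-1|^2=t^2+1/4$. The key is the identity
\begin{equation} \label{202}
|p(s)|^2=x\,(1-A+A^2x)=t^2+\Bigl(Ax-\frac12\Bigr)^2.
\end{equation}

If $t\geq13/2$, then $x\geq85/2$.
Also $A>4/85$, because $\pi>267/85=3.1411\ldots$\,.
Thus $Ax>2$, and \eqref{202} gives $|p(s)|^2>t^2+9/4=|s+1|^2$.
This implies \eqref{201}.

If $0<t\leq13/2$, take $\psi$ as in Lemma \ref{lem_02}.
Then $|\alpha-\psi|<\alpha<\pi/2$, so
\[
|s+1|\,|\sin(\alpha-\psi)|<|s+1|\sin\alpha=t\leq|p(s)|,
\]
again by \eqref{202}.
\hfill $\Box$
%
%
\section{Second step: counting the zeros}

Let $H$ be the half-plane $\sigma>1/2$. For $c\in\C$ put
\[
Z_c(s)=E(s)-c\,E(1-s),
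\]
so that $Z_1=Z$ by \eqref{104}. Zeros are counted with multiplicity.

\begin{prop} \label{prop_02}
If $|c|<1$, then $Z_c(s)$ has exactly one zero in $H$.
\end{prop}

\noindent
{\bf Proof.}
Since $p$ has degree two, Lemma \ref{lem_01} gives
\begin{equation} \label{301}
\Bigl|\frac{N(s)}{G(s)}\Bigr|\leq\frac{|s-2|+|s+1|}{2|p(s)|}\to0,
\qquad
\Bigl|\frac{G(1-s)}{G(s)}\Bigr|\leq\Bigl|\frac{p(1-s)}{p(s)}\Bigr|\to1,
\end{equation}
uniformly as $|s|\to\infty$ in $\sigma\geq1/2$.
Let $D_R=\{s\in H:|s-1/2|<R\}$.
We claim that, for all sufficiently large $R$,
\begin{equation} \label{302}
|N(s)|<|G(s)|\quad\text{and}\quad|c\,E(1-s)|<|E(s)|\qquad(s\in\partial D_R).
\end{equation}
On the arc this follows from \eqref{301},
because $E(s)=G(s)-N(s)$, $E(1-s)=G(1-s)+N(s)$ and $|c|<1$.
On the diameter the first inequality is Proposition \ref{prop_01}.
It shows that $E(s)\neq0$ there,
and the second inequality follows since $E(1-s)=\overline{E(s)}$ on the critical line.

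By \eqref{302} and Rouch\'e's theorem,
$G$, $E$ and $Z_c$ have the same number of zeros in $D_R$.
For $G$ this number is one. Let $R\to\infty$.
\hfill $\Box$
\bigskip

\noindent
{\bf Proof of Theorem \ref{thm_02}.}
First, $Z$ is not identically zero. Indeed,
\[
\frac{\chi(\sigma-1)}{\chi(\sigma+1)}
=\frac{2\pi(\sigma-2)}{\sigma(\sigma+1)}\cdot\frac{\zeta(\sigma-1)}{\zeta(\sigma+1)}\to0
\qquad(\sigma\to+\infty),
\]
so $G(1-\sigma)/G(\sigma)\to0$ by Lemma \ref{lem_01},
and $Z(\sigma)/G(\sigma)\to1$ by \eqref{104} and \eqref{301}.

As $c\to1$, $Z_c$ tends to $Z$ uniformly on compact sets.
By Proposition \ref{prop_02} and Hurwitz's theorem, $Z$ has at most one zero in $H$.
On the other hand, $\chi(0)=\chi(1)=1$ and $\chi(2)=1+A$ give
\[
Z(1)=G(1)-G(0)-2N(1)=0-(A-1)-(1-A)=0.
\]
Hence $s=1$ is a simple zero, and it is the only zero in $H$.
The half-plane $\sigma<1/2$ is covered by $Z(1-s)=-Z(s)$.
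\hfill $\Box$
%
%
\section{Proof of Corollary \ref{cor_01}}

Suppose that $Z$ has a zero $s_0$ of order $k\geq2$.
By Theorem \ref{thm_02} it lies on the critical line,
where $E$ does not vanish by Proposition \ref{prop_01}.
Hence near $s_0$ we have
\[
Q(s):=\frac{E(s)}{E(1-s)}=1+a(s-s_0)^k+O(|s-s_0|^{k+1}),\qquad a\neq0.
\]
Since $k\geq2$, there is $u\in\C$ with $\Re(u)>0$ and $\Re(au^k)<0$.
For small $\varepsilon>0$ put $c=Q(s_0+\varepsilon u)$.
Then $|c|<1$, and $Z_c$ vanishes at the point $s_0+\varepsilon u$ of $H$.
But $c\to1$ as $\varepsilon\to0$,
so by Hurwitz's theorem $Z_c$ also has a zero close to $s=1$.
This contradicts Proposition \ref{prop_02}.
\hfill $\Box$

\end{document}
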